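# Multi-time Lagrangian 1-forms for commuting local maps. The spectral parameter of Bäcklund transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boll, Petrera and Suris obtained superposition formulas, the closure relation and monodromy matrices for six explicit families of Bäcklund transformations of Toda type. We develop such a theory for arbitrary regular local Lagrangians, with any number of field components and any finite range. The only input is a non-resonant pair of maps commuting on one sufficiently long periodic lattice. Neither a parameter nor a Lax matrix is assumed. The spectral parameter is constructed as the time of a canonical flow on Lagrangians, driven by logarithms of Hessian determinants. This flow preserves commutativity and the closure relation, and it has the spectrality property. In general it is a formal power series, but it generates holomorphic integrals of motion. Under a further non-degeneracy condition, the number of independent ones grows linearly with the length of the lattice. Up to translations, the six known families are trajectories of the flow.

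## 1. Introduction

The generating functions of commuting symplectic maps form a discrete Lagrangian 1-form on the multi-time, in the sense of [LN], [YLN]. For a one-parameter family of such maps (Bäcklund transformations), Suris [S1] showed that this form is closed on solutions exactly when the derivative of the Lagrangian in the parameter is a common integral of motion. The latter is the spectrality property of Kuznetsov and Sklyanin [KS].

Boll, Petrera and Suris [BPS1] worked this out for six families of Toda type. For each family they found superposition formulas, which determine how the branches of the two-valued periodic maps commute. From these they deduced the closure relation, and they expressed the resulting integral through a monodromy matrix. Relativistic Toda-type systems were treated in [BPS2]; see [S2] for a survey.

In this work the fields are scalar, the interaction is between nearest neighbours, and the parameter is given in advance. Two general problems mentioned in [S1] have, to our knowledge, remained open. One is to find conditions under which commuting symplectic maps are integrable. The other is to derive, in general, a Lax representation with a spectral parameter from the maps themselves.

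We address both for lattice maps $F,G$ with regular local Lagrangians which are non-resonant at one periodic solution. These notions are defined in Section 2. The results are as follows.

1. **Superposition formulas always exist.** Commutativity on one long enough periodic lattice is equivalent to their existence, and it implies commutativity on all periodic lattices (Theorem 1).
2. **The spectral parameter is determined by the maps.** A universal flow on Lagrangians deforms $F,G$ into formal families $F_s,G_t$ with $F_s\circ G_t=G_t\circ F_s$. These families have the spectrality property, and the action around an elementary square is independent of $s,t$ (Theorem 2).
3. **A single commuting partner yields a hierarchy of integrals.** The map $F$ has a zero curvature representation with the parameter $t$ (Theorem 3). If a Floquet multiplier moves with $t$, the number of independent integrals grows linearly with the lattice length (Theorem 4).

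Section 6 shows how the families of [BPS1] fit into this theory.

The closest precedent for the flow is in [BS2]. There it is checked case by case that the parameter derivative of the Lagrangians of the ABS equations [ABS] is essentially the logarithm of a biquadratic polynomial. For a single function $c(x,y)$, the equation $\partial_tc=\log\det c_{xy}$ was proposed in optimal transport as an analogue of the Kähler–Ricci flow [KZ]. Dilogarithmic solutions of the Ricci flow occur in [BL].

Logarithmic conserved densities are familiar from the symmetry approach [MWX], and the derivation of zero curvature representations from consistency goes back to [BS1], [N]. A result of a similar spirit for quantum spin chains is the reconstruction of an $R$-matrix from the Reshetikhin condition [SSI]. Our proofs do not rely on these works.

## 2. General theory of local Lagrangians

The fields are $x_k\in\mathbb C^n$, $k\in\mathbb Z$. Fix $N_0\ge1$. A *ring of length $N$* is the lattice with periodic boundary conditions of period $N$, where $N$ is always a multiple of $N_0$.

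A *local Lagrangian of type $(a,b)$*, with $a,b\ge0$ and $a+b\ge1$, is

$$
\Lambda(x,\tilde x)=\sum_{k=1}^N\mathcal L_k(x_k,\dots,x_{k+a};\tilde x_k,\dots,\tilde x_{k+b}),\qquad \mathcal L_{k+N_0}=\mathcal L_k,
$$

with holomorphic densities $\mathcal L_k$. It generates the map

$$
F:\quad p_k=-\frac{\partial\Lambda}{\partial x_k},\qquad \tilde p_k=\frac{\partial\Lambda}{\partial\tilde x_k}. \tag{1}
$$

These formulas make sense for non-periodic sequences as well. We call $\Lambda$ *regular* if the $n\times n$ matrices

$$
U_k=\frac{\partial^2\mathcal L_k}{\partial x_k\,\partial\tilde x_{k+b}},\qquad W_k=\frac{\partial^2\mathcal L_k}{\partial x_{k+a}\,\partial\tilde x_k}
$$

are invertible. The Lagrangians of [BPS1] are regular, with $n=1$ and type $(1,0)$.

The mixed Hessian of $\Lambda$ is the difference operator

$$
(\mathsf H\xi)_k=\sum_{l=k-a}^{k+b}\frac{\partial^2\Lambda}{\partial x_k\,\partial\tilde x_l}\,\xi_l .
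$$

Its extreme coefficients are $W_{k-a}$ and $U_k$, so its kernel has dimension $d=n(a+b)$. With $\Xi_k=(\xi_{k-a},\dots,\xi_{k+b-1})$, the equation $\mathsf H\xi=0$ takes the form $\Xi_{k+1}=L_k\Xi_k$. For $N$-periodic $x,\tilde x$, set

$$
T_N=L_N\cdots L_1,\qquad \chi(z)=\det(z-T_N),\qquad \chi^*(z)=z^d\chi(1/z).
$$

We call $\chi$ the *Floquet polynomial*. Let $\mathcal B_z$ denote the space of sequences with $\xi_{k+N}=z\xi_k$.

**Lemma 1.** *(i) With signs depending only on $n,a,b,N$,*

$$
\det(\mathsf H|\mathcal B_z)=\pm z^{-na}\chi(z)\prod_{k=1}^N\det U_k,\qquad \det T_N=\pm\prod_{k=1}^N\frac{\det W_k}{\det U_k}. \tag{2}
$$

*(ii) Suppose that $\chi$ does not vanish at the $r$-th roots of unity. Then $F$ is a local symplectic diffeomorphism on the ring of length $rN$. For $z^r=1$, its differential preserves $\mathcal B_z\oplus\mathcal B_z$, and*

$$
\det(DF|\mathcal B_z\oplus\mathcal B_z)=z^{n(a-b)}\,\frac{\chi^*(z)}{\chi(z)}. \tag{3}
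$$

**Proof.** Put $z=\zeta^N$ and $\xi_k=\zeta^k\eta_k$, with $\eta$ periodic. Then $\mathsf H$ becomes $\sum_{i=-a}^b\zeta^i\mathsf H_i$, where $\mathsf H_i$ is a block diagonal matrix times a cyclic shift. Hence $\det(\mathsf H|\mathcal B_z)$ is a Laurent polynomial in $z$ with the extreme terms $\pm z^{nb}\prod\det U_k$ and $\pm z^{-na}\prod\det W_k$.

This determinant vanishes at the eigenvalues of $T_N$. That proves (2) when the eigenvalues are simple, which is the case for generic coefficients of $\mathsf H$. The general case follows by continuity.

The linearization of (1) is

$$
\delta p=-\Lambda_{xx}\delta x-\mathsf H\,\delta\tilde x,\qquad \delta\tilde p=\mathsf H^{\rm T}\delta x+\Lambda_{\tilde x\tilde x}\delta\tilde x .
$$

The space of $rN$-periodic sequences is the direct sum of the $\mathcal B_z$ with $z^r=1$, so $\mathsf H$ is invertible on it. Parametrizing both sides of $DF$ by $(\delta x,\delta\tilde x)$, we find the determinant $\det(\mathsf H^{\rm T}|\mathcal B_z)/\det(\mathsf H|\mathcal B_z)$. Since $\mathsf H^{\rm T}|\mathcal B_z$ is the transpose of $\mathsf H|\mathcal B_{1/z}$, this gives (3). ∎

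Now let $G:(x,p)\mapsto(\hat x,\hat p)$ be a second map, with a regular local Lagrangian $M$ of any type. We write $y$ for the field at the fourth vertex of the elementary square. The corner equations are

$$
\partial_{x_k}\Lambda(x,\tilde x)-\partial_{x_k}M(x,\hat x)=0, \tag{$E$}
$$

$$
\partial_{\tilde x_k}\Lambda(x,\tilde x)+\partial_{\tilde x_k}M(\tilde x,y)=0, \tag{$E_1$}
$$

$$
\partial_{\hat x_k}M(x,\hat x)+\partial_{\hat x_k}\Lambda(\hat x,y)=0, \tag{$E_2$}
$$

$$
\partial_{y_k}\Lambda(\hat x,y)-\partial_{y_k}M(\tilde x,y)=0. \tag{$E_{12}$}
$$

We fix an $N_0$-periodic solution of all four, the *base solution*, and work with germs at it. For multi-valued maps, this fixes a branch on each side of the square.

The letters $F,G$ refer to the sides $(x,\tilde x)$ and $(x,\hat x)$. The letters $F',G'$ refer to the opposite sides $(\hat x,y)$ and $(\tilde x,y)$. Thus commutativity means $G'\circ F=F'\circ G$, and an integral of motion takes equal values on opposite sides. The proofs use only that opposite sides have the same type. They therefore also cover commutative squares of four different maps.

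The eigenvalues of $T_{N_0}$ at the base solution are called *multipliers*. By the proof of Lemma 1, the multipliers of $\mathsf H^{\rm T}$ are the inverses of those of $\mathsf H$. Let $\sigma_F$ be the set of multipliers of $F$ and $F'$, and let $\sigma_G$ be that of $G$ and $G'$.

**Definition.** The pair $F,G$ is *non-resonant* if none of the numbers

$$
m_1m_2\quad(m_1,m_2\in\sigma_F\cup\sigma_G),\qquad m_1/m_2\quad(m_1\in\sigma_F,\ m_2\in\sigma_G)
$$

is a root of unity.

Non-resonance is assumed in all the theorems below. In particular, no multiplier is a root of unity, so the four maps are defined on every ring.

**Lemma 2.** *Let $\mathsf H_1,\mathsf H_2$ be $N_0$-periodic difference operators with invertible extreme coefficients, with kernels of dimensions $d_1,d_2$, and without common multipliers. If $\xi^1\in\ker\mathsf H_1$ and $\xi^2\in\ker\mathsf H_2$ coincide on an interval of length $w=(d_1+d_2)(N_0+1)$, then $\xi^1=\xi^2=0$.*

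**Proof.** Let $\mathsf S$ be the shift by $N_0$. By the Cayley–Hamilton theorem, $\chi_i(\mathsf S)\xi^i=0$. Write $1=u_1\chi_1+u_2\chi_2$, with both summands of degree less than $d_1+d_2$. Substituting $\mathsf S$, we get $\xi^1_k=\xi^2_k=0$ whenever $k$ and $k+(d_1+d_2-1)N_0$ lie in the interval. This gives at least $d_1+d_2$ consecutive zeros, so both sequences vanish. ∎

## 3. Superposition formulas

**Theorem 1.** *There is a number $N_*$, depending only on $n$, $N_0$ and the types of $\Lambda,M$, such that the following are equivalent.*

*(a) $F$ and $G$ commute on one ring of length $N\ge N_*$.*

*(b) There are superposition formulas*

$$
y_k=S_k(x,\tilde x,\hat x), \tag{$S$}
$$

*$N_0$-periodic in $k$ and satisfied by the base solution, with the following properties. Each $S_k$ depends on finitely many fields. After the substitution $(S)$, each of the equations $(E_1)$, $(E_2)$, $(E_{12})$ holds by virtue of finitely many equations $(E)$.*

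*(c) $F$ and $G$ commute on every ring.*

**Proof.** We first construct $S_k$. Consider the equations $(E_1)$, $(E_2)$ with indices in an interval of length $w$ containing $k$, as a system for the fields $y_l$ entering them. A null vector of its Jacobian at the base solution extends to an element of $\ker\mathsf H_{G'}$ and to an element of $\ker\mathsf H_{F'}$. These coincide on the interval, so they vanish by Lemma 2.

Thus the Jacobian is injective. Choose a square subsystem with invertible Jacobian, solve it, and let $S_k$ be the resulting expression for $y_k$. Do this for $1\le k\le N_0$ and extend periodically. Every solution of $(E_1)$, $(E_2)$ near the base solution then satisfies $(S)$.

(a)⇒(b). Substitute $(S)$ into $(E_1)$, $(E_2)$, $(E_{12})$ with $1\le k\le N_0$. Let $J$ be an interval containing the indices of all fields in the resulting expressions. Call a field *inner* if it is an argument of a density entering one of the equations $(E)$ with index $j\in J$, and *outer* otherwise. These equations can be solved successively for $\tilde x_{j+b}$. Hence they define a submanifold $\mathcal V$ in the space of inner fields.

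Choose $N_*$ so large that, for $N\ge N_*$, the inner fields are distinct on the ring and the complementary interval $J^c$ has length at least $w$. We claim that the equations $(E)$ with indices in $J^c$ have a surjective Jacobian with respect to the outer fields $\tilde x_l,\hat x_l$.

Indeed, let $(\eta_j)_{j\in J^c}$ be a left null vector. It satisfies all equations of the recurrences $\mathsf H_F^{\rm T}\eta=0$ and $\mathsf H_G^{\rm T}\eta=0$ which fit into $J^c$. So it extends to a solution of either recurrence, and $\eta=0$ by Lemma 2.

By the implicit function theorem, every point of $\mathcal V$ near the base solution extends to an $N$-periodic solution of $(E)$. By (a), there is a field $y$ completing it to a solution of all corner equations, and this $y$ is given by $(S)$. Hence the substituted expressions vanish on $\mathcal V$.

(b)⇒(c). On any ring, determine $\tilde x,\hat x$ from $(x,p)$. They satisfy $(E)$, and $(S)$ gives a periodic $y$ satisfying the other three corner equations. By local uniqueness, $G'\circ F=F'\circ G$.

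The implication (c)⇒(a) is trivial. ∎

**Remark.** The formulas $(S)$ do not depend on $N$, and the identities in (b) persist under analytic continuation along solutions of $(E)$. They select the branch of $y$ belonging to given branches of $\tilde x$ and $\hat x$. This is the mechanism found in [BPS1] for six explicit systems.

## 4. Spectral parameter and closure relation

Consider the following evolution equation for the densities of a regular local Lagrangian:

$$
\boxed{\ \frac{\partial\mathcal L_k}{\partial t}=\log\det U_k-\log\det W_k\ } \tag{4}
$$

The right-hand side has the same arguments as $\mathcal L_k$. Hence (4) has a unique solution as a formal power series in $t$ with holomorphic coefficients, and this solution is again regular and of the same type.

We apply (4) to $\Lambda$ with time $s$ and to $M$ with time $t$, on all four sides of the square. This gives Lagrangians $\Lambda_s,M_t$ and maps $F_s,G_t,F'_s,G'_t$. Identities between them are understood as identities of formal series. If $\Lambda_s$ and $M_t$ converge, they are identities between actual maps.

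Regard $K^F=\partial_s\Lambda_s$ and $K^G=\partial_tM_t$ as functions of $(x,p)$, and similarly on the primed sides. By (2) and (4), on each side,

$$
e^{-K}=\pm\det T_N. \tag{5}
$$

Let $\mathfrak m$ be the ideal generated by $s$ and $t$.

**Lemma 3.** *Suppose that $G'_t\circ F_s\equiv F'_s\circ G_t \pmod{\mathfrak m^j}$ on all rings. Then, on all rings,*

$$
\chi_{G'}\circ F_s\equiv\chi_G,\qquad \chi_{F'}\circ G_t\equiv\chi_F\pmod{\mathfrak m^j}.
$$

**Proof.** Fix $N$. Let $\mathcal O$ be the algebra of holomorphic germs at the base point of the $N$-periodic phase space, and let $\mathcal R=\mathcal O[s,t]/\mathfrak m^j$. This is a local algebra. Within this proof we write $\chi_{G'},\chi_{F'}$ for $\chi_{G'}\circ F_s$ and $\chi_{F'}\circ G_t$.

Let $z^r=1$. Differentiate the commutation relation on the ring of length $rN$ at $N$-periodic points. Restrict it to $\mathcal B_z\oplus\mathcal B_z$ and take determinants. By (3),

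$$
\chi^*_{G'}\,\chi^*_F\,\chi_{F'}\,\chi_G=\chi^*_{F'}\,\chi^*_G\,\chi_{G'}\,\chi_F. \tag{6}
$$

This holds at every root of unity $z$, hence identically in $\mathcal R[z]$.

At the base point, with $s=t=0$, the roots of the Floquet polynomials are the $(N/N_0)$-th powers of the multipliers. By non-resonance, $\chi_G$ has no common root there with $\chi^*_{F'}\chi^*_G\chi_F$. The resultant of these two polynomials is therefore a unit of $\mathcal R$, and $\chi^*_{F'}\chi^*_G\chi_F$ is invertible modulo $\chi_G$.

Now (6) shows that $\chi_G$ divides $\chi_{G'}$. Both are monic of the same degree, so they are equal. The argument for $\chi_F$ is symmetric. ∎

The choice of logarithms in (4) changes the Lagrangians only by constants and does not affect the maps. If $F$ and $G$ commute, Lemma 3 with $j=1$ and formula (5) allow us to *match* the logarithms. By this we mean that $K^{G'}=K^G$ and $K^{F'}=K^F$ at the base solution. We do so from now on. Over the reals one may use $\log|\det|$, and then there is no choice to be made.

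**Theorem 2.** *Let $F$ and $G$ commute on one ring of length $N\ge N_*$. Then the following holds on every ring.*

*(i) Commutativity: $G'_t\circ F_s=F'_s\circ G_t$.*

*(ii) Spectrality: $\partial_tM_t$ and the Floquet polynomial of $G_t$ are integrals of $F_s$, and they Poisson commute with $\partial_s\Lambda_s$. The same holds with the two maps interchanged.*

*(iii) Closure: on solutions of the corner equations, the action*

$$
\ell=\Lambda_s(x,\tilde x)+M_t(\tilde x,y)-M_t(x,\hat x)-\Lambda_s(\hat x,y)
$$

*depends neither on the solution nor on $s,t$. In particular, if the 1-form of $F,G$ is closed, then so is the 1-form of $F_s,G_t$.*

**Proof.** Let $\omega=\sum dp_k\wedge dx_k$, and define Hamiltonian vector fields by $\omega(X_f,\cdot)=df$. On the space of variables $(x,p,t)$ we have

$$
\sum_k(\hat p_k\,d\hat x_k-p_k\,dx_k)=dM_t-K^G\,dt. \tag{7}
$$

Taking the exterior derivative and contracting with $\partial_t$, we obtain

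$$
\partial_tG_t=DG_t\cdot X_{K^G}. \tag{8}
$$

Analogous formulas hold on the other three sides.

Put $\Delta=G'_t\circ F_s-F'_s\circ G_t$. We prove by induction on $j$ that $\Delta\equiv0\pmod{\mathfrak m^j}$ on all rings simultaneously. For $j=1$ this is Theorem 1.

Assume it for some $j$. By Lemma 3, formula (5) and the matching of logarithms,

$$
K^{G'}\circ F_s\equiv K^G,\qquad K^{F'}\circ G_t\equiv K^F\pmod{\mathfrak m^j}. \tag{9}
$$

Since $F_s$ is symplectic, (8) gives

$$
\partial_t(G'_t\circ F_s)=D(G'_t\circ F_s)\cdot X_{K^{G'}\circ F_s},\qquad
\partial_t(F'_s\circ G_t)=D(F'_s\circ G_t)\cdot X_{K^G}.
$$

The right-hand sides agree modulo $\mathfrak m^j$, by (9) and the induction hypothesis. Thus $\partial_t\Delta\equiv0\pmod{\mathfrak m^j}$. In the same way, $\partial_s\Delta\equiv0\pmod{\mathfrak m^j}$. So the part of $\Delta$ of degree $j$ in $s,t$ vanishes. This proves (i).

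Lemma 3 and (9) now hold to all orders, which gives the integrals in (ii). Let $f$ be $K^G$ or a coefficient of $\chi_G$, and let $f'$ be its counterpart on the side $G'$. Then $f'\circ F_s=f$ does not depend on $s$. Differentiating in $s$ and using the analogue of (8), we get $df(X_{K^F})=0$. This completes the proof of (ii).

Finally, add the identities (7) around the square. The momentum terms cancel by (i), and there remains

$$
d\ell=(K^{G'}\circ F_s-K^G)\,dt+(K^F-K^{F'}\circ G_t)\,ds=0. \qquad ∎
$$

**Remark (other parameters do not give closure).** Let $\Lambda_0$ be the Lagrangian of a Bäcklund transformation of the Toda lattice. Put

$$
\Lambda=\Lambda_0+g\sum_k\tilde x_k,\qquad M(x,\hat x)=\Lambda(x,\hat x-c).
$$

Then $G$ is $F$ followed by a uniform translation, so the two maps commute for every $c$. However, $\ell=-Ngc$. Thus an arbitrary commuting family need not be closed.

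This pair is resonant, since $F$ and $G$ have the same multiplier. On constant sequences the multiplier is a non-constant function of $p$, while $\tilde p=p+g$. It is therefore not conserved, and non-resonance cannot be dropped from Theorem 2.

**Remark (the series can diverge).** For commutative squares of different maps, Theorem 2 cannot be strengthened to convergence. Take the densities

$$
\begin{aligned}
F,F'&:\quad \langle x_k-2x_{k+1},\tilde x_k\rangle,\\
G&:\quad \Psi(x_k-\hat x_k)-\Phi^*(2x_{k+1}-\hat x_k),\\
G'&:\quad \Phi(\tilde x_k-y_k)-\Psi^*(\tilde x_{k+1}-2y_k),
\end{aligned}
$$

where the asterisk here denotes the Legendre transform. Define $y$ by $\nabla\Phi(\tilde x_k-y_k)=2x_{k+1}-\hat x_k$. Then $(E)$ becomes $\nabla\Psi(x_k-\hat x_k)=\tilde x_k-2y_{k-1}$, and the other corner equations follow by substitution.

Choose $n=3$ and

$$
\Phi=\tfrac12\big(\xi_1\xi_2+\tfrac12\xi_3^2\big),\qquad \Psi=2\Phi+\frac{\xi_1\xi_3^3}{1-\xi_3}.
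$$

At the zero solution, $\sigma_F=\{2\}$ and $\sigma_G=\{4\}$, so there is no resonance. The flow preserves the form $\Psi=\xi_1\xi_2+u(\xi_1,\xi_3)$ and reads $u_t=\log u_{\xi_3\xi_3}$. Hence $u_{\xi_1}|_{\xi_1=0}$ solves the heat equation. At $\xi_3=0$ it equals the divergent series $\sum_{j\ge2}(2j)!\,t^j/j!$.

## 5. Zero curvature representation and integrals of motion

In this section $F$ and $G$ are as in Theorem 2, and $s=0$. The symbols $d$, $\mathsf H$, $L_k$, $\chi$ refer to $G_t$.

**Theorem 3.** *There are invertible $d\times d$ matrices $V_k$, whose entries are formal series in $t$ and local functions of $x,\tilde x,\hat x$, such that on solutions of the corner equations for $F,G_t$,*

$$
L_k(\tilde x,y;t)\,V_k=V_{k+1}\,L_k(x,\hat x;t). \tag{10}
$$

Here $\hat x$ is obtained from $(x,p)$ by $G_t$, and $y$ is obtained in the same way from $F(x,p)$. Thus (10) is a zero curvature representation of $F$ with the spectral parameter $t$.

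**Proof.** The proof of Theorem 1 uses only the implicit function theorem, with Jacobians taken at the base solution. It therefore applies to the commuting pair $F,G_t$ over formal series in $t$. With the resulting formulas $(S)$, set

$$
(\mathsf A\xi)_k=\sum_l\frac{\partial S_k}{\partial\hat x_l}\,\xi_l .
$$

If $\mathsf H_G\xi=0$, the variation $(\delta x,\delta\tilde x,\delta\hat x)=(0,0,\xi)$ satisfies the linearization of $(E)$. The identities in Theorem 1(b) are local, so we may differentiate them along this variation even though $\xi$ is not periodic. From $(E_1)$ we get $\mathsf H_{G'}\mathsf A\xi=0$. Thus $\mathsf A$ maps $\ker\mathsf H_G$ to $\ker\mathsf H_{G'}$.

If $\mathsf A\xi=0$, then the linearization of $(E_{12})$ gives $\mathsf H_{F'}^{\rm T}\xi=0$. At the base solution, $\mathsf H_G$ and $\mathsf H_{F'}^{\rm T}$ have no common multiplier, so $\xi=0$ by Lemma 2. Hence $\mathsf A$ is an isomorphism between the two kernels. Its matrix $V_k$ in the coordinates $\Xi_k$ satisfies (10). ∎

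The Taylor coefficients

$$
I_j(x,p)=\partial_t^jK^G(x,p;t)\big|_{t=0},\qquad j=0,1,2,\dots,
$$

are holomorphic functions, whether or not the series converges. By Theorem 2, they are integrals of $F$.

A simple multiplier of $G$ extends to a root $m(x,p;t)$ of $\chi$ on the ring of length $N_0$. Put $\mathcal D=\partial_t-X_{K^G}$.

**Theorem 4.** *Suppose that $G$ has a simple multiplier with $\partial_tm\ne0$ and $\mathcal Dm\ne0$ at the base point. Then $I_0,\dots,I_{\nu-1}$ are functionally independent on the ring of length $qN_0$ whenever $q\ge2d\nu+2$.*

For $d=1$, which includes all scalar Toda-type maps, $m=\pm e^{-K^G}$. Both hypotheses then reduce to $I_1\neq0$ at the base point.

**Proof.** By (8), the field $X_{K^G}$ commutes with the shift by $N_0$. At $N_0$-periodic points it coincides with the corresponding field for the ring of length $N_0$. Differentiating (8) in the phase space variables gives

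$$
DX_{K^G}=(DG_t)^{-1}\,\mathcal D(DG_t).
$$

The tangent space at the base point is the sum of the spaces $\mathcal B_z\oplus\mathcal B_z$ with $z^q=1$, now taken for the period $N_0$. Let $A_j(z)$ be the block of $DX_{I_j}$ on such a space. By (3),

$$
\tau_j(z):=\operatorname{tr}A_j(z)=\partial_t^j\Big|_{t=0}\left(\frac{\mathcal D\chi^*(z)}{\chi^*(z)}-\frac{\mathcal D\chi(z)}{\chi(z)}\right).
$$

The right-hand side is a rational function of $z$ which does not depend on $q$.

By non-resonance, $\chi^*(m)\ne0$. So near $z=m$ the expression in parentheses is $\mathcal Dm/(z-m)$ plus a regular term. Consequently $\tau_j$ has a pole of order exactly $j+1$ at $m$, with the leading coefficient $j!\,(\partial_tm)^j\,\mathcal Dm$. In particular, $\tau_0,\dots,\tau_{\nu-1}$ are linearly independent.

Any linear combination of them is a polynomial of degree at most $2d\nu$ divided by $(\chi\chi^*)^\nu$. A non-trivial combination therefore cannot vanish at all $q-1>2d\nu$ non-trivial $q$-th roots of unity. So there are distinct such roots $z_1,\dots,z_\nu$ with $\det\big(\tau_j(z_i)\big)\ne0$.

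Choose a basis in each block, and expand this determinant by linearity in its rows. We find basis vectors $e_i$ in the blocks $z_i$ for which the corresponding diagonal entries $\alpha_{ij}$ of $A_j(z_i)$ form an invertible matrix.

Now displace the base point by $\varepsilon\sum_ie_i$. At the base point itself, $X_{I_j}$ lies in the block $z=1$. Hence, at the displaced point, its $e_i$-component is $\varepsilon\alpha_{ij}+O(\varepsilon^2)$. For small $\varepsilon\ne0$, the fields $X_{I_0},\dots,X_{I_{\nu-1}}$ are linearly independent. ∎

If a whole commuting family is given, we also obtain involutivity.

**Corollary.** *Let $F_\lambda$, with $\lambda$ in a disc, be a holomorphic family of commuting maps with regular local Lagrangians, defined near an $N_0$-periodic point and near its images. Assume that $F_\lambda,F_\mu$ are non-resonant for a dense set of pairs $(\lambda,\mu)$.*

*(a) The functions $I_j$ built from all the maps $F_\lambda$ are common integrals of the family and are in involution. In Theorem 4, the condition $\mathcal Dm\neq0$ follows from $\partial_tm\ne0$.*

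*(b) If the Lagrangian of the family solves (4) with time $\lambda$ and with matched logarithms, then its multi-time 1-form is closed on solutions.*

**Proof.** For non-resonant pairs, Theorem 2(ii) gives the conservation and the involutivity. It also shows that the Floquet polynomial of $F_\lambda$ Poisson commutes with the function $I_0$ of $F_\mu$. By continuity these identities hold for all pairs, including $\lambda=\mu$. In particular, $\mathcal Dm=\partial_tm$ at $t=0$.

In case (b), Theorem 2(iii) and continuity show that $\ell(\lambda,\mu)$ is constant. For $\lambda=\mu$ we have $\hat x=\tilde x$, and so $\ell=0$. ∎

## 6. Bäcklund transformations for Toda-type systems

The maps of [BPS1] have densities $\Psi(\tilde x_k-x_k)-\Phi(x_{k+1}-\tilde x_k)$. With $\psi=d\Psi/d\xi$ and $\phi=d\Phi/d\xi$, they read

$$
p_k=\psi(\tilde x_k-x_k)+\phi(x_k-\tilde x_{k-1}),\qquad \tilde p_k=\psi(\tilde x_k-x_k)+\phi(x_{k+1}-\tilde x_k).
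$$

The flow (4) becomes

$$
\psi_t=\frac{\psi_{\xi\xi}}{\psi_\xi},\qquad \phi_t=\frac{\phi_{\xi\xi}}{\phi_\xi}. \tag{11}
$$

Direct differentiation confirms the following solutions. At $t=0$ they are the functions of [BPS1]. In the last three rows, $\lambda_t=\lambda-2t$.

| System | $\psi$ | $\phi$ | $\lambda_t$ | $c_t$ |
|---|---|---|---|---|
| Toda | $(e^\xi-1)/\lambda+t$ | $\lambda e^\xi+t$ | $\lambda/(1-2\lambda t)$ | $\log(\lambda/\lambda_t)$ |
| dual Toda | $\log(\xi-t)$ | $\log(\lambda+\xi-t)$ | $\lambda-2t$ | $t$ |
| modified Toda | $\log(e^\xi-e^t)$ | $\log(e^\xi+\lambda e^t)$ | $\lambda e^{2t}$ | $t$ |
| rational additive | $\lambda_t/\xi$ | $\psi$ | $\lambda-2t$ | $0$ |
| rational multiplicative | $\frac12\log\frac{\xi+\lambda_t}{\xi-\lambda_t}$ | $\psi$ | $\lambda-2t$ | $0$ |
| hyperbolic multiplicative | $\frac12\log\frac{\sinh(\xi+\lambda_t)}{\sinh(\xi-\lambda_t)}$ | $\psi$ | $\lambda-2t$ | $0$ |

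In each case the deformed map is $F_{\lambda_t}$ followed by the translation $\tilde x_k\mapsto\tilde x_k+c_t$. So the flow converges and recovers the Bäcklund parameter from a single member of the family. Moreover,

$$
\partial_t\Lambda_t=\dot\lambda_t\,\partial_\lambda\Lambda-\dot c_t\sum_k\tilde p_k+\mathrm{const}.
$$

The total momentum is conserved. Hence Theorem 2(ii) gives exactly the spectrality property, which [BPS1] proves by six separate computations.

It remains to check non-resonance. Here $d=1$, and the multiplier is

$$
m=\prod_k\frac{\phi_\xi(x_{k+1}-\tilde x_k)}{\psi_\xi(\tilde x_k-x_k)} .
$$

This is the derivative, at its fixed point, of the Möbius transformation defined by the $2\times2$ monodromy matrix $\mathsf T$ of [BPS1]. Therefore

$$
m+2+m^{-1}=\frac{(\operatorname{tr}\mathsf T)^2}{\det\mathsf T}.
$$

Take $N_0=2$ and generic $(x,p)$. The explicit matrices of [BPS1] show that the right-hand side has a pole in $\lambda$. It lies at $\lambda=\infty$ for the dual and the modified Toda lattice, and at $\lambda=0$ in the other four cases. Thus $m$ is not constant in $\lambda$. By the results of [BPS1], it takes equal values on opposite sides of the square. It follows that $F_\lambda,F_\mu$ are non-resonant outside a countable union of curves in the $(\lambda,\mu)$-plane, and that the hypotheses of Theorem 4 hold generically.

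The class of Section 2 is much larger than this list. The relativistic systems of [BPS2] contain an extra term depending on $x$ alone or on $\tilde x$ alone. It does not enter (4), so their flow is again (11). For $r\times r$ matrix fields with $\Psi=\Phi=\lambda\log\det\xi$, the Hessian determinant is proportional to $(\det\xi)^{-2r}$, and the flow is $\lambda_t=\lambda-2rt$.

## 7. Conclusions

For regular local Lagrangians, one non-resonant commuting pair already contains the superposition formulas, the spectral parameter and a zero curvature representation. The spectrality property has a uniform explanation. By (4) and (5), the derivative of the Lagrangian in the canonical parameter is, up to a sign and an additive constant, the logarithm of a product of Floquet multipliers. By (6), every non-resonant commuting map preserves these multipliers.

Several questions are not settled here. We do not know whether the flow always converges when opposite sides of the square carry the same analytic Lagrangian. Theorem 4 gives a number of integrals proportional to $N$, but not the full number required by the Liouville–Arnold theorem. Their mutual involutivity is proved only when a commuting family is given. Finally, open-end boundary conditions are not treated.
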